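\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ws}{\mathbf{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\title[Reverse oracle inequalities and maxisets]{Reverse oracle inequalities and maxisets for model selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In Gaussian white noise, we prove that no penalized projection estimator beats the best model of its collection by more than a universal factor, whatever the collection, the penalty and the signal. For penalties $\la_nD_m/n$ with $\la_n$ bounded, this removes every assumption from the main theorem of Autin, Le Pennec, Loubes and Rivoirard on maxisets, and makes it non-asymptotic. For unbounded $\la_n$, we weaken their assumptions, find the exact class of rates for which the theorem holds, and show that the two remaining conditions on the models cannot be dropped. Penalties that are not proportional to the dimension are also covered.
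\end{abstract}
\maketitle

\textbf{Keywords:} approximation spaces, convex order, maxiset, model selection, optimal transport, oracle inequality.

\textbf{AMS MOS:} 62G05, 62G20, 41A25, 60E15.

\section{Introduction}
A function that is well approximated by a collection of linear spaces is well estimated by suitably penalized least squares over that collection. This paper is about the converse. Autin, Le Pennec, Loubes and Rivoirard \cite{ALLR} proved one under several assumptions on the collection, the penalty and the rate. Our aim is to decide which of these assumptions are needed.

We work in the Gaussian white noise model. The unknown function $s$ lies in $\mathbb L_2(\mathcal D)$, where $\mathcal D$ is an interval, and one observes
\[
Y_n(u)=\langle s,u\rangle+\frac1{\sqrt n}W_u,\qquad u\in\mathbb L_2(\mathcal D).
\]
Here $W$ is a centered Gaussian process with $\E[W_uW_{u'}]=\langle u,u'\rangle$.

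\subsection{Penalized procedures}
Let $\M_n$ be a non-empty, at most countable collection of finite-dimensional subspaces, called models. For a model $m$, let $D_m$ be its dimension, $s_m$ the projection of $s$ onto $m$, and $B_m=\|s-s_m\|^2$. Put $\Ws_m=\sum_iW_{e_i}e_i$, where $(e_i)$ is an orthonormal basis of $m$. The contrast $\gamma_n(u)=\|u\|^2-2Y_n(u)$ is minimized on $m$ by $\hat s_m=s_m+n^{-1/2}\Ws_m$, and
\begin{align}
\|\hat s_m-s\|^2&=B_m+\tfrac1n\|\Ws_m\|^2,\label{loss}\\
\gamma_n(\hat s_m)=-\|\hat s_m\|^2&=\gamma_n(s)+B_m-\tfrac2{\sqrt n}W_{s_m-s}-\tfrac1n\|\Ws_m\|^2.\label{crit}
\end{align}
Given $\pen_n:\M_n\to[0,\infty)$, let $\hat m=\hat m_n$ be a measurable minimizer of $\gamma_n(\hat s_m)+\pen_n(m)$ over $\M_n$. Whenever we speak of the estimator $\hat s_{\hat m}$, it is understood that a minimizer exists almost surely. The two quantities to be compared are
\[
R(s,n)=\E\|\hat s_{\hat m}-s\|^2,\qquad Q(s,n)=\inf_{m\in\M_n}\{B_m+\pen_n(m)\}.
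\]
One direction is the oracle inequality of Birg\'e and Massart \cite{BM}.

\begin{Th}[Theorem 4.2 of \cite{Ma}]\label{th:BM}
Assume that there are $\kappa>1$, $\Sigma<\infty$ and positive weights $x_{m,n}$ such that, for all $n$ and all $m\in\M_n$,
\begin{equation}\tag{BM}\label{BM}
\pen_n(m)\ge\frac\kappa n\Big(\sqrt{D_m}+\sqrt{2x_{m,n}}\Big)^2,\qquad\sum_{m'\in\M_n}e^{-x_{m',n}}\le\Sigma.
\end{equation}
Then $\hat m$ exists almost surely and $R(s,n)\le C(\kappa)\,[Q(s,n)+(1+\Sigma)/n]$.
\end{Th}

\subsection{Maxisets and earlier converse results}\label{s:earlier}
Following Kerkyacharian and Picard \cite{KP} (see also \cite{CDKP}), the maxiset at a rate $\rho=(\rho_n)_n$ is
\[
MS(\hat s_{\hat m},\rho)=\Big\{s:\ \sup_n\rho_n^{-2}R(s,n)<\infty\Big\}.
\]
To identify it, one must complement Theorem \ref{th:BM} with the implication
\begin{equation}\tag{I}\label{I}
\sup_n\rho_n^{-2}R(s,n)<\infty\quad\Longrightarrow\quad\sup_n\rho_n^{-2}Q(s,n)<\infty.
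\end{equation}
Throughout, $(\la_n)$ is positive and non-decreasing, and $t_n=\la_n/n$ tends to $0$. In particular $t_n\le2t_{n+1}$. We call $\pen_n(m)=t_nD_m$ the \emph{linear penalty}, and we write $\rho_\alpha$ for the rate $\rho_{n,\alpha}=t_n^{\alpha/(1+2\alpha)}$.

The main result of \cite{ALLR}, Theorem 2 there, proves \eqref{I} for the linear penalty and $\rho=\rho_\alpha$, $0<\alpha\le\alpha_0$, with a bound on the second supremum in terms of the first. It assumes that
\begin{itemize}
\item[(a)] $\M_n\subset\M_{n+1}$ for all $n$,
\end{itemize}
and that, for some $0<\delta\le\frac12$, some $0<p<1$ and all $n\ge n_0$,
\begin{itemize}
\item[(b)] $\la_{2n}\le2(1-\delta)\la_n$,
\item[(c)] $\sum_{m\in\M_n}\exp(-(\sqrt{\la_n}-1)^2D_m/2)\le\sqrt{1-p}$,
\item[(d)] $\la_{n_0}\ge\Upsilon(\delta,p,\alpha_0)$.
\end{itemize}
The explicit constant $\Upsilon$ exceeds $512(1+2\alpha_0)^2$. So Mallows' choice $\la_n=2$ is excluded, and no bounded sequence $(\la_n)$ is covered at all the rates $\rho_\alpha$. Assumption (d) is removed in \cite{ALLR} for sieves, whose models are totally ordered. We know of no later weakening of (a)--(d) for general collections.

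Two other lines of work are related. Shibata \cite{Sh} and Li \cite{Li} compare the loss of a selected model with that of the oracle. Their results are asymptotic and rest on conditions that make the losses of all models concentrate simultaneously. In regularization theory, converse results are known for linear spectral methods \cite{HW} and, with exact data, for convex penalties \cite{Mi,MH}.

\subsection{Overview of the paper}
Our first result, Theorem \ref{th:univ}, is the inequality
\[
\inf_{m\in\M_n}\E\|\hat s_m-s\|^2\le1200\;\E\|\hat s_{\hat m}-s\|^2,
\]
valid for every collection, penalty, function and noise level. Together with Theorems \ref{th:inv}--\ref{th:sharp}, it gives the following picture for the linear penalty.
\begin{itemize}
\item[-] If $(\la_n)$ is bounded, \eqref{I} holds at every rate with no assumption.
\item[-] If $\la_n\to\infty$, (b) and (d) are superfluous. Assumption (c) can be much weakened, and it is superfluous for orthonormal dictionaries. It cannot be dropped in general, and neither can (a).
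\item[-] If $\la_n\to\infty$, then, under the natural monotonicity conditions, the admissible rates are exactly those for which $\rho_n^2/t_n^\beta$ is almost increasing for some $\beta<1$.
\end{itemize}
Section \ref{s:main} states these results. Section \ref{s:comp} uses them to compare penalties. The proofs are in Section \ref{s:proofs}.

\section{Main results}\label{s:main}
\subsection{The case of general dictionaries}
Here the models are arbitrary subspaces. We begin with a fixed noise level.

\begin{Th}\label{th:univ}
For every collection $\M_n$, every penalty and every $s$,
\begin{equation}\label{univ}
\inf_{m\in\M_n}\E\|\hat s_m-s\|^2\le\E\Big[B_{\hat m}+\frac{D_{\hat m}}n\Big]\le1200\,R(s,n).
\end{equation}
In particular, for the linear penalty,
\begin{equation}\label{univQ}
Q(s,n)\le1200\max(1,\la_n)\,R(s,n).
\end{equation}
\end{Th}

This is a property of penalized least squares and not of selection rules in general. If $s=0$ and the models are many lines in a plane, a rule that picks a line almost orthogonal to the data has arbitrarily small risk. So \eqref{univ} cannot come from a lower bound on $\|\Ws_m\|^2$ that is uniform in $m$.

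The factor $\la_n$ in \eqref{univQ} is needed, as a single model containing $s$ shows. The constant $1200$ in \eqref{univ} cannot be replaced by a number below $2$, even between the extreme terms (see the end of Section \ref{s:pfuniv}). We have not determined its best value.

When $\la_n\to\infty$, different noise levels have to be compared. We use three conditions, with constants $K\ge1$, $0<\beta<1$ and $n_0\ge1$.
\begin{itemize}
\item[(N)] For $k\le n$, each $m\in\M_k$ is contained in some $m'\in\M_n$ with $\pen_n(m')\le K(t_n/t_k)\,\pen_k(m)$.
\item[(R)] For $k\le n$, $\rho_k^2/t_k^\beta\le K\rho_n^2/t_n^\beta$.
\item[(E)] For $n\ge n_0$, $\sum_{m\in\M_n}\exp(-Kn\,\pen_n(m))\le\exp(Kn\rho_n^2)$.
\end{itemize}
The penalty need not be linear. If it is not, $(t_n)$ is just an auxiliary sequence.

\begin{Th}\label{th:inv}
Under {\rm(N)}, {\rm(R)} and {\rm(E)}, there is a constant $C$ such that, for all $s$,
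\begin{equation}\label{inv}
\sup_n\frac{Q(s,n)}{\rho_n^2}\le C\Big(1+Q(s,1)+\sup_n\frac{R(s,n)}{\rho_n^2}\Big).
\end{equation}
For the linear penalty, the term $Q(s,1)$ can be omitted.
\end{Th}

For the linear penalty, (a) implies (N), (c) implies (E), and every $\rho_\alpha$ satisfies (R). Thus Theorem \ref{th:inv} contains Theorem 2 of \cite{ALLR}, without (b) and (d) and for all $\alpha>0$.

Condition (R) gives $\inf_nn\rho_n^2>0$. Hence \eqref{BM} and (R) imply (E) for $K$ large enough, and Theorems \ref{th:BM}--\ref{th:inv} yield the maxisets.

\begin{Cor}\label{cor1}
Assume \eqref{BM}. Then
\[
MS(\hat s_{\hat m},\rho)=\Big\{s:\ \sup_n\rho_n^{-2}Q(s,n)<\infty\Big\}
\]
in each of the following cases:
\begin{enumerate}
\item the penalty is linear, $(\la_n)$ is bounded and $\inf_nn\rho_n^2>0$;
\item {\rm(N)} and {\rm(R)} hold.
\end{enumerate}
In the first case, $C^{-1}Q(s,n)\le R(s,n)\le C(Q(s,n)+1/n)$ for all $s$ and $n$.
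\end{Cor}

At the rates $\rho_\alpha$ this set is an approximation space, whatever the dictionary.

\begin{Cor}\label{cor2}
Assume that the penalty is linear, that $\M_n\subset\M_{n+1}$ for all $n$, and that \eqref{BM} holds. For every $\alpha>0$, we have $s\in MS(\hat s_{\hat m},\rho_\alpha)$ if and only if, as $n\to\infty$,
\[
\inf\big\{\|s-s_m\|:\ m\in\M_n,\ D_m\le t_n^{-1/(1+2\alpha)}\big\}=O(\rho_{n,\alpha}).
\]
\end{Cor}

If $\M_n=\M$ does not depend on $n$, this says that the best approximation of $s$ by models of dimension at most $M$ has error $O(M^{-\alpha})$.

\subsection{The case of orthonormal dictionaries}
We say that the dictionary is orthonormal if each model is spanned by a subset $\{\varphi_i:i\in\mathcal I_m\}$ of one orthonormal family. The size of the collections then plays no role.

\begin{Th}\label{th:orth}
Let the dictionary be orthonormal and the penalty arbitrary. Then
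\begin{equation}\label{orth}
\E[D_{\hat m}]\le nR(s,n),\qquad\E[\pen_n(\hat m)]\le Q(s,n)+3R(s,n),
\end{equation}
and Theorem \ref{th:inv} holds without {\rm(E)}.
\end{Th}

The first inequality is an equality for a single model containing $s$.

\subsection{Necessity of the remaining assumptions}
None of the three conditions can be deleted when $(\la_n)$ is unbounded, however slowly it grows.

\begin{Th}\label{th:sharp}
Consider the linear penalty, with $\la_n\to\infty$ and $(t_n)$ non-increasing. Let $\rho$ be non-increasing with $\inf_nn\rho_n^2>0$. In each of the following cases, there are collections with the stated properties and a function $s$ for which \eqref{I} is false.
\begin{itemize}
\item[(i)] The rate satisfies {\rm(R)} for no $K$ and $\beta$. The collections are increasing sieves from an orthonormal dictionary and satisfy {\rm(E)}.
\item[(ii)] The rate is arbitrary. The dictionary is orthonormal and each $\M_n$ consists of one model, so that {\rm(E)} holds.
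\item[(iii)] The rate is $\rho_\alpha$, with any $\alpha>0$. The collections are finite and increasing.
\end{itemize}
\end{Th}

Consequently, for non-increasing $(t_n)$ and $\rho$ with $\inf_nn\rho_n^2>0$, the following holds for the linear penalty: \emph{implication \eqref{I} is true for all increasing collections satisfying {\rm(E)} if and only if $(\la_n)$ is bounded or {\rm(R)} holds.} For instance, when $\la_n\to\infty$ it is true for every $\alpha<\infty$ and false at the limiting rate $\rho_n^2=\la_n/n$.

\section{Comparisons of penalties}\label{s:comp}
\subsection{Collections of exponential size}
Suppose that $\M_n$ has at most $e^{LD}$ models of each dimension $D\ge1$, and none of dimension $0$. Taking $x_{m,n}=L'D_m$ with $L'$ slightly larger than $L$, we see that the penalty $\la D_m/n$ satisfies \eqref{BM} whenever $\la>(1+\sqrt{2L})^2$. For sieves this allows any $\la>1$. No other penalty can do essentially better, at any function.

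\begin{Prop}\label{prop1}
Let $\hat s$ be built on $\M_n$ with a penalty $\la D_m/n$ satisfying \eqref{BM}. Let $\tilde s$ be built on any subcollection of $\M_n$ with any penalty. Then, for all $s$ and $n$,
\[
\E\|\hat s-s\|^2\le C(\la,\kappa,\Sigma)\Big(\E\|\tilde s-s\|^2+\frac1n\Big).
\]
Hence $MS(\tilde s,\rho)\subset MS(\hat s,\rho)$ whenever $\inf_nn\rho_n^2>0$.
\end{Prop}

The penalty defining $\tilde s$ may even be chosen with knowledge of $s$.

\subsection{Complete variable selection}
Let $(\varphi_i)_{i\ge1}$ be linearly independent, and let $\M_n$ consist of the spans of the non-empty subsets of $\{\varphi_1,\dots,\varphi_n\}$. For $\la>9$, let $\hat s^{(1)}$ and $\hat s^{(2)}$ be defined by the penalties
\[
\frac{\la D_m}n\log(en)\qquad\text{and}\qquad\frac{\la D_m}n\log\frac{en}{D_m}.
\]
The second is of the type proposed in \cite{BM}. It is not linear, so it lies outside the scope of \cite{ALLR}. Although it is smaller, it gains nothing at the usual rates.

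\begin{Prop}\label{prop2}
Let $\alpha>0$ and $\rho_n=(\log(en)/n)^{\alpha/(1+2\alpha)}$. Then $MS(\hat s^{(1)},\rho)=MS(\hat s^{(2)},\rho)$.
\end{Prop}

\section{Proofs}\label{s:proofs}
The letters $c$ and $C$ denote positive constants that may change from line to line. We write $|\cdot|$ for the norm of $\R^N$.

\subsection{Proof of Theorem \ref{th:univ}}\label{s:pfuniv}
Among all couplings of the noise with a random model distributed as $\hat m$, the true one minimizes the expected criterion. We show that a better coupling would exist if the risk were much smaller than $\E[D_{\hat m}]/n$.

We use Brenier's theorem (\cite{Br}; see \cite[Theorem 2.12]{Vi}) in the following form. Let $\nu$ and $\mu$ be laws on $\R^N$ with finite second moments, and let $\nu$ have a positive density. Then there is a convex $u:\R^N\to\R$ whose gradient maps $\nu$ to $\mu$, and the resulting coupling maximizes the expected scalar product among all couplings of $\nu$ and $\mu$.

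The first lemma is a relative of the convex correlation inequalities of Hu \cite{Hu} and Harg\'e \cite{Ha}. Its proof is the classical Gaussian interpolation.

\begin{Lemma}\label{lem:cx}
Let $H,H'$ be independent standard Gaussian vectors in $\R^N$. Let $u,v:\R^N\to\R$ be convex, with $\E|\nabla u(H)|<\infty$. Then
\[
\E\,v\big(H-\nabla u(H)\big)\le\E\,v\big(H'-\nabla u(H)\big).
\]
\end{Lemma}

\begin{proof}
Assume first that $u$ and $v$ are smooth, with bounded first and second derivatives. For $0\le\phi\le\pi/2$, put $T_\phi=H\cos\phi+H'\sin\phi-\nabla u(H)$. Gaussian integration by parts gives
\begin{align*}
\E\langle\nabla v(T_\phi),H\rangle&=\cos\phi\;\E\Delta v(T_\phi)-\E\tr[\nabla^2v(T_\phi)\nabla^2u(H)],\\
\E\langle\nabla v(T_\phi),H'\rangle&=\sin\phi\;\E\Delta v(T_\phi).
\end{align*}
Both Hessians are positive semidefinite, so
\[
\frac d{d\phi}\E\,v(T_\phi)=\sin\phi\;\E\tr[\nabla^2v(T_\phi)\nabla^2u(H)]\ge0.
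\]
This proves the smooth case. Mollification extends it to Lipschitz $u$ and $v$.

For general $u$, let $u_k(x)=\inf_y\{u(y)+k|x-y|\}$. For large $k$ this function is convex and $k$-Lipschitz, and $\nabla u_k=\nabla u$ almost everywhere on $\{|\nabla u|\le k\}$. Hence $\nabla u_k(H)\to\nabla u(H)$ in $L^1$, which gives the result for Lipschitz $v$. Finally, a general $v$ is an increasing limit of Lipschitz convex functions.
\end{proof}

\begin{Lemma}\label{lem:key}
Let $F:\R^N\to\R$ be convex. Let $a(w)\in\R^N$ and an orthogonal projection $P(w)$ depend measurably on $w$. Assume that, for almost every $w$ and every $w'$,
\begin{equation}\label{minor}
F(w')\ge F(w)+\langle a(w),w'-w\rangle+\tfrac12|P(w)w'|^2-\tfrac12|P(w)w|^2.
\end{equation}
Then, for a standard Gaussian vector $G$,
\[
\E\tr P(G)\le1150\,\E\big[|a(G)|^2+|P(G)G|^2\big].
\]
\end{Lemma}

\begin{proof}
Write $a=a(G)$, $P=P(G)$, $A=\E|a|^2$, $V=\E|PG|^2$ and $D=\E\tr P$. We may assume that $A<\infty$ and $D>0$. Then $F(G)$ is integrable, by convexity and \eqref{minor} with $w'=0$. Fix any $\tau>0$ such that
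\begin{equation}\label{tau}
A+V\le\tau^2D/16.
\end{equation}
We shall bound $\tau$ from below.

Let $Z$ be a standard Gaussian vector independent of $G$, and put
\[
X=a+\tau PZ,\qquad\bar X=a-\tau PZ.
\]
These vectors have the same law $\mu$, and
\begin{equation}\label{mom}
\E|X|^2=A+\tau^2D\le\tfrac{17}{16}\tau^2D,\qquad\E\langle X,\bar X\rangle=A-\tau^2D\le-\tfrac{15}{16}\tau^2D.
\end{equation}
Let $\nabla u$ be the Brenier map from the standard Gaussian law to $\mu$. On an enlarged probability space, sample $H$ from the conditional law, given $X$, prescribed by this coupling. Then $H$ is standard Gaussian and $X=\nabla u(H)$. Moreover $M=\E\langle X,H\rangle$ is the largest expected scalar product of a vector of law $\mu$ with a standard Gaussian vector. Set
\[
\chi=D^{-1}\E\langle PZ,H\rangle.
\]

\emph{Upper bound on $\chi$.} By maximality,
\[
\E\langle a,H\rangle+\tau\chi D=M\ge\E\langle X,G\rangle=\E\langle a,G\rangle.
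\]
Apply \eqref{minor} with $(w,w')=(G,H)$ and use $\E F(H)=\E F(G)$. This gives
\[
\E|PH|^2\le V+2\E\langle a,G-H\rangle\le V+2\tau\chi D.
\]
By the Cauchy--Schwarz inequality, $\chi^2D\le\E|PH|^2$. Thus $\chi^2\le\tau^2/16+2\tau\chi$, and
\begin{equation}\label{chiup}
\chi\le(1+\sqrt{17}/4)\,\tau\le2.031\,\tau.
\end{equation}

\emph{Lower bound on $\chi$.} Let $t=4/(3\tau)$. Let $H'$ be a standard Gaussian vector independent of $(G,Z,H)$, and put $S=H'-tX$. The law of $S$ has a positive density. Let $\nabla v$ be the Brenier map from this law to $\mu$, and let $v^*$ be the convex conjugate of $v$.

The variable $v(S)$ is integrable, since it lies between an affine function of $S$ and $v(0)+\langle\nabla v(S),S\rangle$. Hence $v^*(\nabla v(S))=\langle\nabla v(S),S\rangle-v(S)$ is integrable, and it has the same law as $v^*(\bar X)$. Fenchel's inequality and Lemma \ref{lem:cx}, applied to $tu$ and $v$, give
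\begin{equation}\label{fenchel}
\begin{split}
\E\langle\bar X,H-tX\rangle&\le\E v^*(\bar X)+\E v(H-tX)\\
&\le\E v^*(\bar X)+\E v(S)=\E\langle\nabla v(S),S\rangle.
\end{split}
\end{equation}
By \eqref{mom}, the left-hand side is at least $M-2\tau\chi D+\frac54\tau D$.

To bound the right-hand side, note that, given $G$, the vector $S=-ta+H'-\frac43PZ$ is Gaussian with mean $-ta$ and covariance $I+\frac{16}9P=(I+\frac23P)^2$. Therefore
\[
S=\Gamma+\tfrac23P\Gamma-ta,
\]
where $\Gamma$ is standard Gaussian and independent of $G$. By \eqref{tau},
\[
\E|S-\Gamma|^2=\tfrac49D+t^2A\le\tfrac59D.
\]
Since $\nabla v(S)$ has law $\mu$, we have $\E\langle\nabla v(S),\Gamma\rangle\le M$. Using \eqref{mom} again,
\[
\E\langle\nabla v(S),S\rangle\le M+\sqrt{\tfrac{17}{16}\tau^2D\cdot\tfrac59D}=M+\tfrac{\sqrt{85}}{12}\,\tau D.
\]
The term $M$ cancels in \eqref{fenchel}, and we obtain $\chi\ge(15-\sqrt{85})/24\ge0.24$.

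With \eqref{chiup}, this shows that every $\tau$ satisfying \eqref{tau} is at least $0.24/2.031$. Hence $D\le16\,(2.031/0.24)^2(A+V)\le1150\,(A+V)$.
\end{proof}

We now prove the theorem. Multiplying $s$ by $\sqrt n$ and the penalty by $n$, we may take $n=1$. By \eqref{crit}, $\hat m$ maximizes
\[
q_m=W_{s_m-s}+\tfrac12\|\Ws_m\|^2-\tfrac12(B_m+\pen_1(m)).
\]
Fix a finite subcollection $\mathcal F$. Let $E$ be the finite-dimensional space spanned by $s$ and the models of $\mathcal F$, let $\Pi$ be the projection onto $E$, and let $G=\Ws_E$. Then $W_u=\langle G,u\rangle+W_{u-\Pi u}$, and $G$ is independent of the restriction of $W$ to $E^\perp$. We condition on this restriction.

Each $q_m$ becomes a convex quadratic function $q_m(w)$ of the value $w\in E$ of $G$, with gradient $\Pi(\hat s_m-s)$. The convex function $F=\sup_mq_m$ equals $q_{\hat m}$ almost everywhere. It is therefore finite almost everywhere, and hence everywhere. Define $a(w)$ and $P(w)$ as follows.
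\begin{itemize}
\item[-] If $\hat m\in\mathcal F$, let $a(w)=s_{\hat m}-s$ and let $P(w)$ be the projection onto $\hat m$.
\item[-] Otherwise, let $a(w)=\Pi(\hat s_{\hat m}-s)$ and $P(w)=0$.
\end{itemize}
The right-hand side of \eqref{minor} is $q_{\hat m}(w')$ in the first case, and the tangent plane of $q_{\hat m}$ at $w$ in the second. So \eqref{minor} holds. In both cases, $|a(w)|^2+|P(w)w|^2\le\|\hat s_{\hat m}-s\|^2$.

Applying Lemma \ref{lem:key} and removing the conditioning, we get
\[
\E[D_{\hat m}\one_{\hat m\in\mathcal F}]\le1150\,R(s,1).
\]
Let $\mathcal F$ increase to the whole collection. Since $\E B_{\hat m}\le R(s,1)$ by \eqref{loss}, the second inequality in \eqref{univ} follows. The first inequality and \eqref{univQ} follow from $\E\|\hat s_m-s\|^2=B_m+D_m/n$.\qed

\medskip
To see that the constant is at least $2$, take $n=1$ and $s=Ne_1$ in $\R^N$, and let $Y=s+G$ be the data. Use a constant penalty and the hyperplanes $\nu^\perp$, where $\nu=N^{-1/2}e_1+(1-1/N)^{1/2}z$ and $z$ runs over a finite $N^{-1}$-net of the unit sphere of $e_1^\perp$. Each model has risk $2N-1$.

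Let $G'$ be the projection of $G$ onto $e_1^\perp$. For the $z$ nearest to $-G'/|G'|$,
\[
\langle\nu,Y\rangle=\sqrt N-|G'|+G_1/\sqrt N+O(|G'|/N),
\]
which is bounded in $L^2$. So $|\hat s_{\hat m}-Y|=\min_\nu|\langle\nu,Y\rangle|$ is bounded in $L^2$, and $R(s,1)\le N+O(\sqrt N)$.

\subsection{Proofs of Theorem \ref{th:inv} and Corollary \ref{cor2}}
The idea of an induction over noise levels comes from \cite{ALLR}. We apply it to the selected model itself rather than to a deterministic one. By \eqref{crit} and the definition of $\hat m$, for each $m\in\M_n$,
\begin{equation}\label{basic}
\begin{split}
\pen_n(\hat m)\le{}&B_m+\pen_n(m)-\tfrac2{\sqrt n}W_{s_m-s}\\
&+\tfrac1n\|\Ws_{\hat m}\|^2+\tfrac2{\sqrt n}W_{s_{\hat m}-s}.
\end{split}
\end{equation}

\begin{Lemma}\label{lem:pen}
Under {\rm(E)}, for $n\ge n_0$,
\[
\E[\pen_n(\hat m)]\le2Q(s,n)+8KR(s,n)+\rho_n^2+1/n.
\]
\end{Lemma}

\begin{proof}
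Put $x_m=Kn(\pen_n(m)+\rho_n^2)$, so that $\sum_me^{-x_m}\le1$. Let $Z_m=W_{s_m-s}/\sqrt{B_m}$, with $Z_m=0$ if $B_m=0$, and let
\[
\Xi=\sup_m\big(\tfrac12(Z_m)_+^2-x_m\big)_+.
\]
A union bound gives $\P(\Xi>y)\le e^{-y}$ for $y>0$, so $\E\Xi\le1$. Now
\[
\tfrac2{\sqrt n}W_{s_{\hat m}-s}\le4KB_{\hat m}+\frac{(Z_{\hat m})_+^2}{4Kn}\le4KB_{\hat m}+\frac{\pen_n(\hat m)+\rho_n^2}2+\frac\Xi{2Kn}.
\]
Insert this in \eqref{basic} and move $\frac12\pen_n(\hat m)$ to the left. Then take expectations and the infimum over $m$.
\end{proof}

By (R), $1/n\le C\rho_n^2$. Hence, for $k\ge n_0$,
\begin{equation}\label{penk}
\E[\pen_k(\hat m_k)]\le2Q(s,k)+C\big(R(s,k)+\rho_k^2\big).
\end{equation}
This is the only use of (E).

Let $0<\eta<1$, and choose $n_1>n_0$ such that $t_n\le\eta t_{n_0}$ for all $n\ge n_1$. For $n\ge n_1$, let $k$ be the largest integer below $n$ with $t_n\le\eta t_k$. Then $k\ge n_0$ and $\eta t_{k+1}<t_n$. Since $t_k\le2t_{k+1}$,
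\begin{equation}\label{step}
\eta/2\le t_n/t_k\le\eta.
\end{equation}
Apply (N) to the model $\hat m_k$ and take expectations. This gives
\[
Q(s,n)\le R(s,k)+K\eta\,\E[\pen_k(\hat m_k)].
\]
By (R) and \eqref{step}, $\rho_k^2\le2K\eta^{-\beta}\rho_n^2$. Put $z_n=Q(s,n)/\rho_n^2$ and $\mathcal R=\sup_nR(s,n)/\rho_n^2$. Then \eqref{penk} yields
\[
z_n\le4K^2\eta^{1-\beta}z_k+C_\eta(1+\mathcal R).
\]
Choose $\eta$ so that $4K^2\eta^{1-\beta}=1/2$. By induction,
\[
\sup_nz_n\le\max\Big\{\max_{n<n_1}z_n,\ 2C_\eta(1+\mathcal R)\Big\}.
\]
Condition (N) gives $\max_{n<n_1}z_n\le CQ(s,1)$, which proves \eqref{inv}. For the linear penalty, $Q(s,1)\le C\mathcal R$ by \eqref{univQ}.\qed

\medskip
For Corollary \ref{cor2}, let $\beta=2\alpha/(1+2\alpha)$. The stated approximation property gives $Q(s,n)=O(t_n^\beta)$ at once. Conversely, suppose that $Q(s,k)<Lt_k^\beta$ for all $k$. Fix $\eta\in(0,1)$ with $L\eta^{1-\beta}\le1$ and, for large $n$, choose $k<n$ as in \eqref{step}. Some $m\in\M_k\subset\M_n$ satisfies
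\[
B_m\le Lt_k^\beta\le L(2/\eta)^\beta t_n^\beta,\qquad D_m\le Lt_k^{\beta-1}\le t_n^{\beta-1}.
\]
We conclude by Corollary \ref{cor1}.\qed

\subsection{Proof of Theorem \ref{th:orth}}
To prove \eqref{orth}, we may again take $n=1$, and we may assume that the risk is finite. Put $\theta_i=\langle s,\varphi_i\rangle$, $W_i=W_{\varphi_i}$ and $y_i=\theta_i+W_i$. The model $\hat m$ maximizes $\sum_{i\in\mathcal I_m}y_i^2-\pen_1(m)$.

Fix $i$ and condition on $(y_l)_{l\ne i}$. Comparing the models that contain $\varphi_i$ with the others, we find $\tau\in[0,\infty]$ such that, almost surely, $i\in\mathcal I_{\hat m}$ if and only if $|y_i|>\tau$. Coordinate $i$ contributes $\ell_i=W_i^2\one_{|y_i|>\tau}+\theta_i^2\one_{|y_i|\le\tau}$ to the loss. Conditionally,
\[
\E[\ell_i-\one_{|y_i|>\tau}]=\E[(1+2\theta_iy_i-y_i^2)\one_{|y_i|\le\tau}]=\E[h(|y_i|)\one_{|y_i|\le\tau}],
\]
where $h(x)=1+2\theta_ix\tanh(\theta_ix)-x^2$. Since $h(x)/x^2$ is decreasing, the last expectation first increases and then decreases with $\tau$. It equals $0$ at $\tau=0$ and $\theta_i^2$ at $\tau=\infty$, so it is non-negative. Summing over $i$ gives $\E D_{\hat m}\le R(s,1)$.

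Next let $p_i=\P(i\in\mathcal I_{\hat m})$. Since $\sum_i|\theta_i|\sqrt{p_i}<\infty$, the variable $W_{s_{\hat m}}$ is integrable, and
\begin{align*}
\E W_{s_{\hat m}-s}&=\sum_i\theta_i\operatorname{Cov}(W_i,\one_{i\in\mathcal I_{\hat m}})\le\sum_i|\theta_i|\sqrt{p_i(1-p_i)}\\
&\le\sqrt{\E B_{\hat m}\;\E D_{\hat m}}\le R(s,1).
\end{align*}
Taking expectations in \eqref{basic} gives the second inequality in \eqref{orth}. It implies \eqref{penk}, so the proof of Theorem \ref{th:inv} goes through without (E).\qed

\subsection{Proof of Theorem \ref{th:sharp}}
Write $r_n=\rho_n^2$. Let $(\varphi_i)_{i\ge1}$ be orthonormal and $m_D=\spn\{\varphi_1,\dots,\varphi_D\}$.

\subsubsection*{Proof of {\rm(i)}}
Take $\M_n=\{m_D:D\ge1\}$ if $\la_n\ge8$, and $\M_n=\{m_1\}$ for the finitely many other $n$. These collections increase and satisfy (E). When $\la_n\ge8$, the estimator exists by Theorem \ref{th:BM} with weights $D_m/2$.

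\begin{Lemma}\label{lem:sieve}
Let $\la_n\ge8$, $s=\sum_i\theta_i\varphi_i$ and $d\ge1$. If $\theta_i^2\ge5t_n$ for all $i\le d$, then
\[
R(s,n)\le2\sum_{i>d}\theta_i^2+\frac{d+C}n,
\]
where $C$ is an absolute constant.
\end{Lemma}

\begin{proof}
Put $W_i=W_{\varphi_i}$, $y_i=Y_n(\varphi_i)$ and $b=\sum_{i>d}\theta_i^2$. Let $J_D$ be the set of integers in $(\min(d,D),\max(d,D)]$, and let $S=\sup_D\sum_{i\in J_D}(W_i^2-2)\ge0$. Since $\E e^{(W_1^2-2)/4}=\sqrt{2/e}<1$, summing over $D$ bounds $\E e^{S/4}$, and hence $\E S$, by an absolute constant.

Let $J=J_{D_{\hat m}}$, $T=\sum_J\theta_i^2$ and $U=n^{-1}\sum_JW_i^2$. Then $U\le t_n|J|/4+S/n$.

If $D_{\hat m}>d$, then $t_n|J|\le\sum_Jy_i^2\le2b+2U$, so $U\le b+2S/n$.

If $D_{\hat m}\le d$, then $\sum_Jy_i^2\le t_n|J|\le T/5$. So $T\le2t_n|J|+2U\le T/2+2S/n$, that is, $T\le4S/n$.

In both cases the loss is at most $2b+n^{-1}\sum_{i\le d}W_i^2+4S/n$.
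\end{proof}

If $\inf_nr_n/t_n=0$, take $s=\sqrt{5t_1}\,\varphi_1$. Then $R(s,n)\le C/n\le Cr_n$ and $Q(s,n)=t_n$, so \eqref{I} fails. From now on we assume that $t_n\le Cr_n$.

For $j\ge0$, let $I_j=\{n:2^{-j-1}t_1<t_n\le2^{-j}t_1\}$. These are consecutive finite intervals, and they are non-empty because $t_n\le2t_{n+1}$. Put
\[
n_j=\max I_j,\qquad u_j=2^jr_{n_j}\ge c,\qquad U_j=u_0+\dots+u_j.
\]
We claim that
\begin{equation}\label{unb}
\sup_jU_j/u_j=\infty.
\end{equation}
Otherwise $U_j\le Lu_j$ for some $L>2$. Define $\beta\in(0,1)$ by $2^{\beta-1}=1-1/L$. Then $U_{j-1}\le2^{\beta-1}U_j$, and hence $r_{n_i}\le L2^{\beta(j-i)}r_{n_j}$ for $i\le j$. As $(r_n)$ is non-increasing, $r_n$ is then comparable to $r_{n_j}$ on $I_j$, and (R) follows. This contradiction proves \eqref{unb}.

Set $N_0=0$ and, for $j\ge1$,
\begin{gather*}
\delta_j=2^j(r_{n_{j-1}}-r_{n_j})=2u_{j-1}-u_j\ge0,\qquad c_j=\inf_{n>n_{j-1}}nr_n>0,\\
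N_j=\min(N_{j-1}+\delta_j,\,c_j).
\end{gather*}
The sequences $(c_j)$ and $(N_j)$ are non-decreasing. Let $d_{-1}=0$ and $d_j=1+\lfloor N_j\rfloor$. Define $s=\sum_i\theta_i\varphi_i$ by $\theta_i^2=5t_12^{-j}$ for $d_{j-1}<i\le d_j$, all other coefficients being $0$. For $n\in I_j$ we have $d_j\le1+nr_n$ and
\[
\sum_{i>d_j}\theta_i^2\le5t_1\sum_{l>j}2^{-l}(\delta_l+1)\le5t_1(r_{n_j}+2^{-j})\le Cr_n.
\]
Lemma \ref{lem:sieve} with $d=d_j$ gives $R(s,n)\le Cr_n$. On the other hand,
\[
Q(s,n)\ge\sum_i\min(\theta_i^2,t_n)\ge t_nd_j\qquad\text{for all }n>n_{j-1}.
\]

Suppose that $N_j=c_j$ for infinitely many $j$. For each such $j$, pick $n>n_{j-1}$ with $nr_n\le2c_j$. Then $Q(s,n)/r_n\ge\la_n/2$, which is unbounded.

Otherwise, $N_j=\sum_{l=1}^j\delta_l+O(1)=U_j-2u_j+O(1)$. Then $Q(s,n_j)/r_{n_j}\ge t_1N_j/(2u_j)$ is unbounded by \eqref{unb}.\qed

\subsubsection*{Proof of {\rm(ii)}}
Take $s=0$ and $\M_n=\{m_{\lceil nr_n\rceil}\}$. Then $R(0,n)\le r_n+1/n\le Cr_n$, whereas $Q(0,n)\ge\la_nr_n$.\qed

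\subsubsection*{Proof of {\rm(iii)}}
We use so many models that the last term of \eqref{basic} outweighs the penalty. Let $\beta=2\alpha/(1+2\alpha)$ and, for $j\ge0$,
\begin{gather*}
\tau_j=t_{4^j},\qquad\sigma_j=\tau_j^{\beta/2},\qquad b_j=2^j\sigma_j,\\
\omega_j=\min(\la_{4^j},\sigma_j^{-1/2}),\qquad d_j=\lceil\omega_j\tau_j^{\beta-1}\rceil.
\end{gather*}
Then $\sigma_j\downarrow0$, $\omega_j\uparrow\infty$, and $(d_j)$ is non-decreasing. Moreover,
\begin{equation}\label{par}
b_{j+1}\ge2^{1-\beta}b_j,\qquad d_j\le1+b_j^2,\qquad\tau_jd_j\le\sigma_j^{3/2}+\tau_j=o(\sigma_j).
\end{equation}
Choose an orthonormal family consisting of $s$, the $\varphi_l$, and vectors $\psi_{il}$ with $i\ge0$ and $1\le l\le4^i$. The models of generation $i$ are
\[
\spn\Big\{s+\sigma_i2^{-i}\sum_l\varepsilon_l\psi_{il},\ \varphi_1,\dots,\varphi_{d_i}\Big\},\qquad\varepsilon\in\{-1,1\}^{4^i}.
\]
They satisfy $B_m=\sigma_i^2/(1+\sigma_i^2)$ and $D_m=d_i+1$. Let $\M_n$ consist of the generations $i$ with $4^i\le n$.

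For $n=4^j$ and a model of generation $i$, the inequality $x+y\ge x^{1-\beta}y^\beta$ gives
\[
B_m+t_nD_m\ge c\big(\tau_i^\beta+\tau_j\omega_i\tau_i^{\beta-1}\big)\ge c\max\big(\tau_i^\beta,\ \omega_i^\beta\tau_j^\beta\big).
\]
Since $\omega_i\to\infty$ and $\tau_j\to0$, it follows that $Q(s,4^j)/r_{4^j}\to\infty$.

It remains to bound the risk. Let $4^j\le n<4^{j+1}$, so that $r_n$ is comparable to $\sigma_j^2$. Put $G_i=\sigma_i2^{-i}\sum_l|W_{\psi_{il}}|$. This is a $\sigma_i$-Lipschitz function of a standard Gaussian vector, with $\E G_i=\sqrt{2/\pi}\,b_i$ and $\E G_i^2\le b_i^2$. The largest value of $\|\hat s_m\|^2-\pen_n(m)$ in generation $i$ is
\[
\Lambda_i=\frac{(|Y_n(s)|+G_i/\sqrt n)^2}{1+\sigma_i^2}+\frac1n\sum_{l\le d_i}W_{\varphi_l}^2-t_n(d_i+1).
\]
Let $\Omega$ be the event that $|Y_n(s)|\ge1/2$ and $G_j-G_i\ge c_0b_j$ for all $i<j$. For $c_0>0$ small enough, \eqref{par} and Gaussian concentration give
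\[
\P(\Omega^c)\le C(j+1)e^{-cb_j^2}\le C4^{-j}\le C\sigma_j^2.
\]
On $\Omega$ we have $\Lambda_j-\Lambda_i\ge c\sigma_j-\tau_jd_j$ for all $i<j$. By \eqref{par} this is positive for large $j$, so that $\hat m$ belongs to generation $j$ on $\Omega$. As $B_m\le1$ for all $m$, we get $\E B_{\hat m}\le C\sigma_j^2$. Finally,
\[
\|\Ws_{\hat m}\|^2\le2W_s^2+2\sum_{i\le j}G_i^2+\sum_{l\le d_j}W_{\varphi_l}^2,
\]
and the right-hand side has expectation at most $Cb_j^2\le Cn\sigma_j^2$ by \eqref{par}. Hence $R(s,n)\le Cr_n$.\qed

\subsection{Proofs of Propositions \ref{prop1} and \ref{prop2}}
For Proposition \ref{prop1}, Theorem \ref{th:BM} bounds the risk of $\hat s$ by $C(\inf_{m\in\M_n}\{B_m+D_m/n\}+1/n)$. The infimum can only increase on a subcollection. By Theorem \ref{th:univ}, it is therefore at most $1200\,\E\|\tilde s-s\|^2$.

For Proposition \ref{prop2}, both penalties satisfy \eqref{BM} with $x_{m,n}=2D_m\log(en/D_m)$, because $\binom nD\le(en/D)^D$. For $k\le n$ and $m\in\M_k$, both also satisfy
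\[
\pen_n(m)\le\frac kn\Big(1+\log\frac nk\Big)\pen_k(m).
\]
Fix $b$ with $2\alpha/(1+2\alpha)<b<1$. Then (N) and (R) hold with $t_n=n^{-b}$ and $\beta=2\alpha/(b(1+2\alpha))$. By Corollary \ref{cor1}, the two maxisets are defined by the conditions $Q^{(i)}(s,n)=O(\rho_n^2)$, $i=1,2$, where $Q^{(i)}$ corresponds to the $i$-th penalty.

Clearly $Q^{(2)}\le Q^{(1)}$. If $Q^{(2)}(s,n)=O(\rho_n^2)$, a minimizing model has $D_m\le Cn\rho_n^2$, and so $\log(en/D_m)\ge c\log(en)$. Hence $Q^{(1)}(s,n)=O(\rho_n^2)$.\qed

\end{document}
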